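\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\VV}{\mathbb V}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\epsilon}
\newcommand{\del}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\underline{\bf #1}\ }

\begin{document}

\title[Kinetic chemotaxis with an internal state]{Macroscopic limits of kinetic chemotaxis with an internal state for all scalings of adaptation and stiffness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The pathway-based kinetic model of bacterial chemotaxis has four parameters: the run time, the adaptation time, and the stiffness and amplitude of the response. We classify its macroscopic limits as the run time vanishes, without imposing any relation between these parameters. When an explicit effective sensitivity stays bounded, we treat the nonlinear system in which the cells produce the attractant, for large data in every dimension. The limit is a flux-limited Keller--Segel system with an explicit limiter, the classical Keller--Segel system, or a diffusion equation with memory. Convergence is global in time, except in the classical case, where it holds up to blow-up. When the sensitivity diverges and the signal is given, the limit is a transport equation. This includes the open regime of slow adaptation and stiff response. The main new estimate is an $L^q$ bound on the cell density which holds for every signal and every measurable response.
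\end{abstract}

\maketitle

\section{Introduction}

A swimming \emph{E. coli} cell compares the attractant it senses with a record of the recent past, stored in the methylation level $m$ of its receptors. This level relaxes to a value $M(t,x)$ fixed by the attractant, and the cell tumbles less often while $M-m>0$. Following Erban and Othmer \cite{EO}, the density $p(t,x,v,m)$ of cells satisfies
\begin{equation}\label{kin}
\omega\,\del_tp+\frac1\eps v\cdot\nabla_xp+\frac1\theta\del_m\big((M-m)p\big)=\frac{\Lambda}{\eps^2}\big(\av p-p\big),
\qquad \Lambda=1-\chi\,\psi\Big(\frac{M-m}\delta\Big).
\end{equation}
Here $x\in\R^d$ and $v\in\VV$, where $\VV=[-1,1]$ if $d=1$ and $\VV$ is the unit sphere if $d\ge2$. The measure $dv$ is normalized, $\av\cdot$ is the velocity average, and $\av{v\otimes v}=D\,{\rm Id}$. The factor $\omega$ fixes the unit of time, and $\omega=1$ is the diffusive scale. On that scale a run lasts about $\eps^2$ and adaptation takes a time $\theta$. The response has shape $\psi$, amplitude $\chi$ and stiffness $1/\delta$. We write $\bar p=\int p\,dm$ and $\rho=\av{\bar p}$. The signal is either given, or produced by the cells according to
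\begin{equation}\label{sig}
M=\mathcal M(S),\qquad \del_tS-\Delta S+S=\rho .
\end{equation}

At the level of the population, one expects
\begin{equation}\label{macro}
\del_t\rho-D\Delta\rho+K\,\nabla\cdot\big(\rho\,u(\nabla M)\big)=0 .
\end{equation}
A linear $u$ gives the Keller--Segel (KS) system, whose solutions may blow up. A bounded $u$ gives the flux-limited Keller--Segel (FLKS) system, which is globally solvable and reproduces the travelling pulses seen in experiments \cite{Sar}. The problem is to decide from \eqref{kin} which equation holds, and to find $u$.

Moment closures leading to the KS equation are given in \cite{EO,Xue}, and hyperbolic limits in \cite{DS}. For a given signal and particular scalings, convergence is proved in \cite{RS,ST}. When adaptation is much faster than tumbling, the internal state can be eliminated; see \cite{PTV,Bl} for a given signal and \cite{Liao} for a coupled model. From kinetic equations without internal state, the KS and FLKS systems are derived in \cite{CMPS} and \cite{PVW}.

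The closest work is that of Perthame, Sun, Tang and Yasuda \cite{PSTY}. For a constant gradient $\nabla M$, they formally obtain transport, FLKS and KS equations in the three scalings $(\theta,\delta)=(\eps^2,\eps)$, $(\eps^3,\eps^2)$ and $(\eps,1)$. (Their adaptation time is $\tau=\theta/\eps$.) They leave open the case $(\theta,\delta)=(\eps,\eps)$ of slow adaptation and stiff response. For $\theta$ of order one, Yasuda \cite{Ya} formally found a diffusion equation that retains the variable $m$. We know of no earlier rigorous passage from the coupled system \eqref{kin}--\eqref{sig} to a flux-limited system, in any scaling.

We let $\eps\to0$ and allow $\theta,\delta,\chi$ to vary arbitrarily. The outcome is governed by
\begin{equation}\label{par}
r=\sqrt{\eps^2+\theta},\qquad \ell=\frac\theta r,\qquad \alpha=\frac\eps r,\qquad \kappa=\frac\ell\delta,\qquad U=\frac\chi r,\qquad K=U\min(1,\kappa).
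\end{equation}
The length $\ell$ is the typical displacement of a cell during one adaptation time. The number $\kappa$ is the effective stiffness, $U$ is the scale of the saturated drift, and $K$ is the effective sensitivity. A star denotes a limit. Up to a subsequence, there are four cases.
\begin{itemize}
\item[I.] Short memory and stiff response: $\theta_*=0$, $K_*<\infty$, $\kappa_*>0$.
\item[II.] Short memory and moderate response: $\theta_*=0$, $K_*<\infty$, $\kappa_*=0$.
\item[III.] Long memory: $\theta_*>0$.
\item[IV.] Strong bias: $K_*=\infty$.
\end{itemize}
We prove the following.
\begin{enumerate}
\item In Case I, the coupled system converges to an FLKS system on every bounded time interval. The limiter is an average of $\psi$ against an explicit law. This law is uniform on $\VV$ for fast adaptation and Gaussian for slow adaptation. If $\kappa_*=\infty$, the drift is a constant multiple of $\nabla M/|\nabla M|$ wherever $\nabla M\neq0$.
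\item In Case II, the coupled system converges to the KS system up to the blow-up time of the latter.
\item In Case III, the coupled system converges to Yasuda's equation on every bounded time interval.
\item In Case IV, for a given signal, a transport equation holds on the time scale $1/K$. In the open case of \cite{PSTY}, the speed is an explicit multiple of $\eps^{-1/2}$ and does not depend on $|\nabla M|$.
\end{enumerate}
Statements (1)--(3) are Theorem~\ref{thm:coupled}, and (4) is Theorem~\ref{thm:given} with Corollary~\ref{cor:slow}. Where we do not know uniqueness for the limit problem, convergence is along subsequences.

The main obstacle is to control $\rho$. The density $p$ concentrates in $m$, and the maximum principle only bounds it by $Ce^{t/\theta}$. Estimates on $\bar p$ of the kind used in \cite{CMPS,PVW} require $\chi=O(\eps)$. With slow adaptation, however, a drift of order one requires $\chi\gtrsim\sqrt\theta\gg\eps$. We use the norm of $L^q_{x,v}L^s_m$ with $s-1$ of order $\chi^2$. This norm is just convex enough for tumbling to dissipate it, and adaptation increases it only at a rate of order $\chi^2/\theta$. As a result, $\rho$ obeys the same $L^q$ bound as a solution of \eqref{macro} whose drift is of size $U$, whatever the signal.

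Section~\ref{sec:lim} states and proves the limits. It relies on the study of the local equilibrium in Section~\ref{sec:eq} and on the uniform bounds of Section~\ref{sec:bounds}. Section~\ref{sec:concl} lists what remains open. The appendix contains an additional estimate needed in Case II.

\section{Asymptotic Limits}\label{sec:lim}

We assume that $\psi\in C^1(\R)$ has a bounded derivative, that $|\psi|\le1$ and $\psi(0)=0$, and that $\psi$ has limits $\psi_\pm$ at $\pm\infty$. The initial datum $p^0$ is a fixed, bounded, compactly supported probability density. It need not be adapted to the signal. By the maximum principle, $0\le p\le\|p^0\|_\infty e^{t/(\omega\theta)}$, and $p$ stays compactly supported.

We consider a sequence of positive parameters with $\eps\to0$ and $\chi\le\chi_0<1$, and we omit its index. We assume that $\theta,\delta,\chi,\alpha,\kappa,U,K$ have limits in $[0,\infty]$, which is always true along a subsequence. Constants $C$ are uniform along the sequence. We write $\Omega=[0,T]\times\R^d$. Convergence of measures is tested against continuous functions with compact support.

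Put $\beta=\chi\min(1,\kappa)=rK$. Define
\[
\psi_\kappa(z)=\frac{\psi(\kappa z)}{\min(1,\kappa)}\quad(0<\kappa<\infty),\qquad
\psi_0(z)=\psi'(0)z,\qquad \psi_\infty=\psi_+\mathbf 1_{z>0}+\psi_-\mathbf 1_{z<0}.
\]
The \emph{local equilibrium} for $\alpha\in[0,1]$, a gradient $G$ and a rate $\lambda(z)$ consists of a probability measure $Q$ on $\VV\times\R$, with $z$-marginal $H$, and a finite signed measure $W$, such that
\begin{equation}\label{cell}
\begin{gathered}
Q=H\,dv+\alpha W,\qquad \del_z\big((v\cdot G-\alpha z)Q\big)=-(1-\alpha^2)\lambda W,\\
G\cdot\av{vW}=zH,\qquad \int_\R\lambda W\,dz=0 .
\end{gathered}
\end{equation}
For measures, $\av\cdot$ and $\int\cdot\,dz$ denote marginals. For $0<\alpha<1$, this is a rescaling of the equation for $Q_0$ in \cite{PSTY}. Theorem~\ref{thm:cell} shows that \eqref{cell} has a unique solution when $G\ne0$. Given $b\in\R$, take $\alpha=\alpha_*$ and $\lambda=1-\beta_*\psi_{\kappa_*}(\cdot+b)$, and set
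\begin{equation}\label{drift}
u(b,G)=\frac G{|G|^2}\int_\R z\,\psi_{\kappa_*}(z+b)\,H(dz),\qquad u(b,0)=0 .
\end{equation}
If $\beta_*=0$, which is so in Cases I and II, then Theorem~\ref{thm:cell}(c) gives
\begin{equation}\label{limiter}
u(G):=u(0,G)=\E\big[\zeta\,\psi_{\kappa_*}(G\cdot\zeta)\big],\qquad \zeta=\frac1{\alpha_*}\int_0^\infty e^{-t}V_t\,dt .
\end{equation}
Here $V_t$ is uniform on $\VV$ and is redrawn at rate $\alpha_*^{-2}-1$. For $\alpha_*=0$, we define $\zeta$ to be centred Gaussian with covariance $D\,{\rm Id}$. For every $\alpha_*$, the vector $\zeta$ is isotropic with covariance $D\,{\rm Id}$. Thus $u$ is bounded if $\kappa_*>0$ and Lipschitz if $\kappa_*<\infty$, and
\begin{equation}\label{ends}
u(G)=D\psi'(0)\,G\quad\text{if }\kappa_*=0,\qquad
u(G)=\frac{\psi_+-\psi_-}2\,\E|\zeta_1|\,\frac G{|G|}\quad\text{if }\kappa_*=\infty .
\end{equation}

\subsection{Short memory and given signal}

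Let $\theta_*=0$. Choose $\omega=1$ if $K_*<\infty$, and $\omega=K$ otherwise. Then $\omega r\to\beta_*$, and we may assume $r\le1$ and $\omega r\le1$. We measure the internal state relative to that of a cell at rest:
\begin{equation}\label{N}
\omega\theta\,\del_tN=M-N,\qquad N(0)=M(0),\qquad b=\frac{M-N}\ell=\omega r\,\del_tN .
\end{equation}
This is a velocity-independent version of a change of variables of Blaustein \cite{Bl}.

In view of the coupled problem, we let the signal vary along the sequence, under the following hypothesis.

\smallskip\noindent
(H) The functions $M$ and $\nabla M$ are continuous on $\Omega$, and $M(0,\cdot)$ is fixed. The functions $\nabla M$ and $b$ are uniformly bounded. Moreover $\nabla M\to G$ locally uniformly on $\Omega$, and $b\to b_*$ locally uniformly on $\Omega\cap\{t>0\}$, with $b_*=0$ if $\beta_*=0$.

\smallskip
We have $N(t)=\int_0^\infty e^{-s}M((t-\omega\theta s)_+)\,ds$ and $\omega\theta\to0$. Hence (H) implies $\nabla N\to G$ locally uniformly. Any fixed $M\in C^1$ with bounded first derivatives satisfies (H), with $b_*=\beta_*\del_tM$.

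\begin{thm}\label{thm:given}
Suppose $\theta_*=0$ and (H) holds. Along a subsequence, $\rho$ converges to a measure $\rho_*$ which is a weak solution, with initial datum $\rho^0$, of
\begin{align*}
\del_t\rho_*-D\Delta\rho_*+K_*\nabla\cdot(\rho_*u)&=0\qquad\text{if }K_*<\infty,\\
\del_t\rho_*+\nabla\cdot(\rho_*u)&=0\qquad\text{if }K_*=\infty .
\end{align*}
If $\kappa_*<\infty$, then $u=u(b_*,G)$. If $\kappa_*=\infty$, then $u\in L^2(\Omega,\rho_*)$ and $u=u(b_*,G)$ on $\{G\ne0\}$.
\end{thm}

\begin{proof}
\step{Rescaled equations.} Set
\[
f(t,x,v,z)=\ell\,p(t,x,v,N-\ell z),\qquad h=\av f,\qquad g=\frac{f-h}\alpha,\qquad j=\av{vg}.
\]
Then $\Lambda=1-\beta\psi_\kappa(z+b)$. Equation \eqref{kin}, its average in $v$ and its integral in $z$ read
\begin{gather}
\alpha\omega\theta\,\del_tf+\ell\,v\cdot\nabla_xf+\del_z\big((v\cdot\nabla N-\alpha z)f\big)=-(1-\alpha^2)\Lambda g,\label{E1}\\
\omega\theta\,\del_th+\ell\,\nabla_x\cdot j+\del_z(\nabla N\cdot j-zh)=0,\label{E2}\\
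\eps\omega r\,\del_t\bar p+r\,v\cdot\nabla_x\bar p=-\int\Lambda g\,dz .\label{E3}
\end{gather}
Mass conservation is $\omega r\,\del_t\rho+\nabla\cdot\int j\,dz=0$. Combining it with the first moment of \eqref{E3} in $v$ gives
\begin{equation}\label{cons}
\del_t\big(\rho-\eps\nabla\cdot\av{v\bar p}\big)-\frac1\omega\nabla^2\!:\!\av{v\otimes v\,\bar p}+\frac K\omega\nabla\cdot J=0,
\qquad J=\int\psi_\kappa(z+b)\,j\,dz .
\end{equation}
It suffices to show that $J\to\rho_*u$ against $C_c^\infty([0,T)\times\R^d)$, and that $\bar p\rightharpoonup\rho_*\,dv$ when $\beta_*=0$.

\step{Entropy estimate.} Let $\mathcal D(t)=\eps^{-2}\int(p-\av p)^2/(p+\av p)$. We claim that
\begin{equation}\label{ent}
\int_0^T\!\!\int\frac{g^2}{f+h}=r^2\int_0^T\mathcal D\,dt\le C .
\end{equation}
If $\theta\le\eps^2$, this follows from $\mathcal D\le2\eps^{-2}$. If $\theta\ge\eps^2$, consider
\[
\mathcal E=\int p\,\big(\log p+|x|+|N-m|\big).
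\]
Jensen's inequality gives $\mathcal E\ge-C$. We use $(X-Y)\log(X/Y)\ge2(X-Y)^2/(X+Y)$ and $\eps^{-1}\int|\av{vp}|\le\sqrt{2\mathcal D}$. Together with \eqref{N}, they yield
\[
\omega\frac{d\mathcal E}{dt}\le\frac1\theta-2(1-\chi_0)\mathcal D+(1+\|\nabla N\|_\infty)\sqrt{2\mathcal D}.
\]
(To justify the chain rule, replace $p\log p$ by $(p+\eta)\log(p+\eta)-\eta\log\eta$ and let $\eta\to0$.) Hence $\int_0^T\mathcal D\le C(\theta^{-1}+\omega+1)\le Cr^{-2}$, which is \eqref{ent}. By Cauchy--Schwarz, for $\varphi\ge0$,
\begin{equation}\label{CS}
\int_0^T\!\!\int\varphi\,|g|\le C\Big(\int_0^T\!\!\int\varphi^2(f+h)\Big)^{1/2}.
\end{equation}

Now test \eqref{E2} with $(|z|-R)_+$. The initial term is at most $C\omega\theta/\ell=C\omega r$, so
\[
\int_0^T\!\!\int_{|z|>R}|z|h\le C\omega r+C\Big(\int_0^T\!\!\int_{|z|>R}h\Big)^{1/2}.
\]
Taking first $R=0$, and then using Chebyshev's inequality, we obtain
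\begin{equation}\label{mom}
\int_0^T\!\!\int|z|h\le C,\qquad \int_0^T\!\!\int_{|z|>R}|z|h\le C\big(\omega r+R^{-1/2}\big).
\end{equation}

\step{Compactness.} Extract limits $f_*,h_*,\rho_*,g_*,\Gamma$ of $f,h,\rho,g,|g|$. By \eqref{CS} and \eqref{mom}, no mass escapes to $|z|=\infty$. Also by \eqref{CS}, $\Gamma$ has a square integrable density with respect to $f_*+h_*dv$. The time marginal of $f_*$ is at most $dt$, so none of these measures charges $t=0$ or $t=T$.

Equation \eqref{E3} shows that $\int\Lambda g\,dz\rightharpoonup0$. Multiplying by $\alpha$ and using $1-\chi_0\le\Lambda\le2$, we get
\begin{equation}\label{vac}
\int f_*\,dz\le C\rho_*\,dv .
\end{equation}
If $\beta_*=0$, then $\Lambda\to1$ locally uniformly. In that case $\int g_*\,dz=0$, and therefore $\bar p\rightharpoonup\rho_*\,dv$.

\step{The flux for $0<\kappa_*<\infty$.} The functions $\psi_\kappa(z+b)$ are uniformly bounded and converge locally uniformly for $t>0$. So we can pass to the limit in \eqref{E1}--\eqref{E3} and in $J$. In the limit of \eqref{E2}, the measure $G\cdot\av{vg_*}-zh_*$ is finite and has zero $z$-derivative, so it vanishes.

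Disintegrate $f_*=\rho_*Q$ and $g_*=\rho_*W$. For $\rho_*$-almost every $(t,x)$, the pair $(Q,W)$ solves \eqref{cell} with $\alpha=\alpha_*$ and $\lambda=1-\beta_*\psi_{\kappa_*}(\cdot+b_*)$. Moreover
\[
J\rightharpoonup\rho_*\int\psi_{\kappa_*}(z+b_*)\av{vW}\,dz .
\]
Where $G\ne0$, this equals $\rho_*u(b_*,G)$ by Theorem~\ref{thm:cell}. Where $G=0$, we have $zH=0$. Then $H=\delta_0$, and $W$ is carried by $\{z=0\}$ because $\Gamma\ll f_*+h_*dv$. The last equation of \eqref{cell} gives $W=0$.

\step{The flux for $\kappa_*=\infty$.} Any limit of $J$ is dominated by the marginal of $\Gamma$. It therefore equals $\rho_*u$ for some $u\in L^2(\rho_*)$. The functions $\psi_\kappa(z+b)$ now converge locally uniformly only away from $\Sigma=\{z=-b_*(t,x)\}$. The preceding argument applies on the open set $\{G\ne0\}$ once we show that $\Gamma(\Sigma\cap\{G\ne0\})=0$.

For test functions supported in $0<t<T$, the limit of \eqref{E1} gives
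\[
\Big|\int(v\cdot G-\alpha_*z)\,\del_z\varphi\,df_*\Big|\le2\int|\varphi|\,d\Gamma .
\]
By mollification, it is enough that $\varphi$ and $\del_z\varphi$ be continuous with compact support. Take
\[
\varphi=\xi(t,x,v)\,\eta\,\vartheta\big((z+b_*)/\eta\big),\qquad \xi\in C_c,\quad \vartheta\in C^1_c(\R),\quad \vartheta'(0)=1,
\]
and let $\eta\to0$. It follows that $(v\cdot G+\alpha_*b_*)f_*$ vanishes on $\Sigma$. If $G\ne0$, the set of $v$ with $v\cdot G+\alpha_*b_*=0$ is $dv$-null. By \eqref{vac}, $f_*(\Sigma\cap\{G\ne0\})=0$. The same then holds for $h_*$, and hence for $\Gamma$.

\step{The flux for $\kappa_*=0$.} Here $\beta_*=0$, so $\omega r\to0$ and $b_*=0$. Let
\[
\phi(z)=\frac{\psi_\kappa(z)}{1-\chi\psi(\kappa z)},\qquad \phi'(z)=\frac{\psi'(\kappa z)}{(1-\chi\psi(\kappa z))^2}.
\]
Then $|\phi|\le C\min(|z|,1/\kappa)$. Both $\phi\Lambda$ and $\psi_\kappa(z+b)$ differ from $\psi_\kappa(z)$ by $O(|b|)$.

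Multiply \eqref{E1} by $v\phi(z)$ and integrate in $(v,z)$. The terms with $\del_t$ and $\nabla_x$ tend to zero by \eqref{mom}, and the contribution of $t=0$ is $O(\omega r)$. We are left with
\[
J=\int\phi'\,\av{v\otimes v\,f}\nabla N\,dz+\alpha^2\int(\psi_\kappa-z\phi')\,j\,dz+o(1).
\]
The function $\psi_\kappa-z\phi'$ is bounded by $C|z|$ and tends to zero locally uniformly, while $\alpha|j|\le h$. So the second integral tends to zero by \eqref{mom}. Since $\phi'\to\psi'(0)$ boundedly and locally uniformly, the first tends to $D\psi'(0)G\rho_*$. This agrees with \eqref{ends}.
\end{proof}

\subsection{Slow adaptation and stiff response}

The scaling left open in \cite[Section 2.3]{PSTY} is $\theta=\delta=\eps$ with $\chi$ fixed. It satisfies the assumptions of the next statement.

\begin{cor}\label{cor:slow}
Let $\chi$ be fixed, $\eps^2\ll\theta\ll1$ and $\delta\ll\sqrt\theta$. Let $M=G\cdot x$ with $G\ne0$, and put $\Lambda_\pm=1-\chi\psi_\pm$. If $p$ solves \eqref{kin} with $\omega=1$, then
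\[
\rho(\sqrt\theta\,t,x)\rightharpoonup\rho^0(x-ct),\qquad
c=\sqrt{\frac{2D}\pi}\,\Big(\frac1{\sqrt{\Lambda_+}}-\frac1{\sqrt{\Lambda_-}}\Big)\frac G{|G|}.
\]
\end{cor}

\begin{proof}
We have $\alpha_*=0$, $\kappa_*=\infty$, $b=0$ and $K\sim\chi/\sqrt\theta$. After a change of time, Theorem~\ref{thm:given} gives transport with velocity $c=\chi\,u(0,G)$. This limit is unique, so the whole sequence converges. By Theorem~\ref{thm:cell}(a), $H$ is proportional to $\exp(-\Lambda_\pm z^2/(2D|G|^2))$ for $\pm z>0$. Thus $\int z\lambda H=0$, which gives $\chi\int z\psi_\infty H=\int zH$. Finally,
\[
\int zH=\frac{D|G|^2(\Lambda_+^{-1}-\Lambda_-^{-1})}{\sqrt{\pi D/2}\,|G|\,(\Lambda_+^{-1/2}+\Lambda_-^{-1/2})}
=|G|\sqrt{\frac{2D}\pi}\,\big(\Lambda_+^{-1/2}-\Lambda_-^{-1/2}\big).\qedhere
\]
\end{proof}

With $\theta=\delta=\eps$, drift and diffusion balance when $\chi$ is of order $\sqrt\eps$. That scaling belongs to Case I and is covered by the next theorem.

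\subsection{Self-produced signal}

We now take $\omega=1$ and couple \eqref{kin} to \eqref{sig}, with $\mathcal M\in C_b^2(\R)$ and $S^0\in W^{2,\infty}(\R^d)$. Normalizing the mass is no restriction, since the mass can be absorbed in $\mathcal M$. The variable $m$ stays in a fixed bounded interval $I$. For fixed parameters, the $L^\infty$ bound on $p$ does not depend on the signal, so Schauder's theorem gives global solutions. Our main result applies to any of them.

\begin{thm}\label{thm:coupled}
Suppose $K_*<\infty$. In each case below, $\rho\rightharpoonup\rho_*$ and $(S,\nabla S)\to(S_*,\nabla S_*)$ locally uniformly on $\Omega$. The limit satisfies \eqref{sig} and takes the initial data $(\rho^0,S^0)$. Write $M_*=\mathcal M(S_*)$.

\smallskip\noindent
(a) Let $\theta_*=0$ and $\kappa_*<\infty$. With $u$ given by \eqref{limiter}, the equation
\begin{equation}\label{FLKS}
\del_t\rho_*-D\Delta\rho_*+K_*\nabla\cdot\big(\rho_*\,u(\nabla M_*)\big)=0,
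\end{equation}
coupled to \eqref{sig}, has a unique maximal solution on an interval $[0,T^*)$, bounded on compact subintervals. The whole sequence converges to it for every $T<T^*$. If $\kappa_*>0$, this is an FLKS system and $T^*=\infty$. If $\kappa_*=0$, it is the KS system.

\smallskip\noindent
(b) Let $\theta_*=0$ and $\kappa_*=\infty$. For every $T$, a subsequence converges to a weak solution of \eqref{FLKS}, with a drift $u\in L^2(\Omega,\rho_*)$ which is given by \eqref{ends} on $\{\nabla M_*\ne0\}$.

\smallskip\noindent
(c) Let $\theta_*\in(0,\infty]$. For every $T$, a subsequence of $p$ converges weakly in $L^2$ to a function $P(t,x,m)$. It satisfies $\nabla_xP\in L^2$, $P(0)=\av{p^0}$, $\rho_*=\int P\,dm$ and
\begin{equation}\label{memory}
\del_tP-\nabla_x\cdot\Big(\frac D{\Lambda_*}\nabla_xP\Big)+\frac1{\theta_*}\del_m\big((M_*-m)P\big)=0,
\qquad\Lambda_*=1-\chi_*\psi\Big(\frac{M_*-m}{\delta_*}\Big),
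\end{equation}
where $\psi(\pm\infty)=\psi_\pm$.

\smallskip
If $U_*<\infty$, and in particular in Cases I and III, then $\rho\to\rho_*$ strongly in $L^q_{\rm loc}(\Omega)$ for every $q<\infty$.
\end{thm}

\begin{proof}
\step{Compactness of the signal.} Suppose for the moment that, uniformly along the sequence,
\begin{equation}\label{Morrey}
\int_{B_R(x_0)}\rho(t,x)\,dx\le CR^{d-1/2}\qquad\text{for all }t\le T,\ x_0\in\R^d,\ R>0 .
\end{equation}
Let $\mathcal Gw(t)=\int_0^te^{(t-s)(\Delta-1)}w(s)\,ds$ and $Z=\nabla\cdot\mathcal G\av{v\bar p}$. Since $\eps\,\del_t\rho=-\nabla\cdot\av{v\bar p}$,
\begin{equation}\label{St}
S=e^{t(\Delta-1)}S^0+\mathcal G\rho,\qquad \eps\,\del_tS=\eps\,e^{t(\Delta-1)}(\Delta S^0-S^0+\rho^0)-Z .
\end{equation}
If $|w|\le\rho(t,\cdot)$, then \eqref{Morrey} gives $\|\nabla^ke^{s\Delta}w\|_\infty\le C_ks^{-1/4-k/2}$. It follows that $S$, $\nabla S$ and $Z$ are uniformly bounded and uniformly H\"older continuous on $\Omega$, and that $S$ is uniformly $C^{3/4}$ in time. By \eqref{St}, $Z\to0$ in distributions. Hence $Z$ and $\eps\,\del_tS$ tend to zero boundedly and locally uniformly.

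Let $\theta_*=0$. If $\theta\ge\eps^2$, then $|b|\le C\theta^{3/4}/\ell\le C\theta^{1/4}$. If $\theta\le\eps^2$, then $|b(t,x)|\le C\eps\sup_{s\le T}|\del_tS(s,x)|$. So (H) holds along a subsequence, with $b_*=0$ and $G=\nabla M_*$. Theorem~\ref{thm:given} then gives \eqref{FLKS}.

\step{Uniqueness of the limit in (a).} Here $u$ is Lipschitz. Write \eqref{FLKS} and \eqref{sig} in Duhamel form, and use $\|\nabla e^{t\Delta}\|_{L^\infty\to L^\infty}\le Ct^{-1/2}$. A contraction argument gives a unique local solution with values in $L^\infty\times W^{1,\infty}$. It has unit mass and continues as long as the drift is bounded. Thus $T^*=\infty$ if $\kappa_*>0$.

The limit found above has a bounded drift. For a given bounded drift, the linear equation has only one solution among finite measures, by the same argument in the total variation norm, and this solution is bounded. So the limit is the solution just constructed.

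\step{The case $U_*<\infty$.} Theorem~\ref{thm:Lq} with $q=2d$ and H\"older's inequality give \eqref{Morrey} for every $T$. That theorem also gives the strong compactness of $\rho$. This proves (a) when $U_*<\infty$, and (b).

For (c), put $w=(p-\av p)/\eps$. The identity
\[
\frac12\frac d{dt}\|p\|_2^2+\int\Lambda w^2=\frac1{2\theta}\|p\|_2^2
\]
bounds $p$ and $w$ in $L^2$. Let $P$ and $w_*$ be weak limits, so that $P$ does not depend on $v$. We have $\Lambda\to\Lambda_*$ outside the null set $\{m=M_*\}$. Multiplying \eqref{kin} by $\eps$ and passing to the limit gives $v\cdot\nabla_xP=-\Lambda_*w_*$. Hence $\nabla_xP\in L^2$ and $\av{vw_*}=-D\Lambda_*^{-1}\nabla_xP$. The velocity average of \eqref{kin} now converges to \eqref{memory}.

\step{The case $U_*=\infty$.} Then $\theta_*=\kappa_*=0$. Fix $T<T^*$, and let $S_*$ be the signal of the KS solution. Define
\[
A=1+\|\nabla S_*\|_{L^\infty(\Omega)},\qquad a(t)=\|\nabla S(t)\|_\infty+\|Z(t)\|_\infty .
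\]
The function $a$ is continuous and $a(0)\le A-1$. Let $[0,T_1]$ be the largest subinterval of $[0,T]$ on which $a\le A$. By \eqref{St} and Lemma~\ref{lem:KS}, the bound \eqref{Morrey} holds on $[0,T_1]$ with a uniform constant. So $a$ has a uniform modulus of continuity there, and $T_1$ is bounded away from zero.

Take a subsequence along which $T_1$ converges, and let $T_2<\lim T_1$. By the first two steps, the solutions converge to the KS solution on $[0,T_2]$. Since the latter has unit mass, the measures $\rho\,dt\,dx$ are tight. Consequently $\nabla\mathcal G\rho$ and $Z$ are uniformly small for large $|x|$. Indeed, the part $t-s<\eta$ of the Duhamel integral is $O(\eta^{1/4})$, and the remaining kernel is bounded and decays at infinity.

Therefore $\limsup a(T_2)\le A-1$. Letting $T_2$ approach $\lim T_1$ and using the modulus of continuity, we find that eventually $a(T_1)<A$. This forces $T_1=T$ and completes the proof.
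\end{proof}

\section{Existence and Properties of the Local Equilibrium}\label{sec:eq}

For $0<\alpha<1$ and continuous $\lambda$, existence and uniqueness are due to \cite[Theorem 3.1]{PSTY}, and the integral kernel used below appears in the appendix of that paper. We also need discontinuous rates and the two endpoint values of $\alpha$.

\begin{thm}\label{thm:cell}
Let $\alpha\in[0,1]$ and $G\ne0$. Let $\lambda$ be a Borel function bounded above and below by positive constants. Then \eqref{cell} has a unique solution, and $\av{vW}=zH\,G/|G|^2$. Moreover:

\noindent(a) If $\alpha=0$, then $H$ has density proportional to $\exp\big(-\frac1{D|G|^2}\int_0^zy\lambda(y)\,dy\big)$.

\noindent(b) If $\alpha=1$, then $H$ is the law of $v\cdot G$ when $v$ has density proportional to $1/\lambda(v\cdot G)$.

\noindent(c) If $\lambda\equiv1$, then $H$ is the law of $G\cdot\zeta$, where $\zeta$ is defined as in \eqref{limiter} with $\alpha_*=\alpha$.
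\end{thm}

A formal Fokker--Planck reduction in the spirit of (a) appears in \cite{LZE}. The vector $\alpha\zeta$ is the mean of a Dirichlet process. Explicit formulas for its law are given in \cite{CR} and, for run-and-tumble motion, in \cite{GMS}.

\begin{proof}
\step{The case $\alpha=0$.} We have $Q=H\,dv$ and $\lambda W=-(v\cdot G)H'\,dv$. So $H$ is a function of bounded variation. The third equation of \eqref{cell} becomes $D|G|^2H'=-z\lambda H$. This gives (a), and the resulting pair solves \eqref{cell}.

\step{The case $\alpha=1$.} The third equation shows that $H$ has a finite first moment. Thus $(v\cdot G-z)Q$ is a finite measure with zero $z$-derivative, and it vanishes. Hence $Q=\nu(dv)\,\delta_{v\cdot G}(dz)$ for a probability measure $\nu$. The last equation says that $\lambda(v\cdot G)\nu$ is a multiple of $dv$. This gives (b), and again the resulting pair is a solution.

\step{The case $0<\alpha<1$.} Put $c=c(v)=v\cdot G/\alpha$, $a=\alpha^{-2}-1$ and $z_0=|G|/\alpha$. The third equation reads $\av{(c-z)Q}=0$, so $Q$ is supported in $|z|\le z_0$. By the last equation, the $v$-marginal of $Q$ is absolutely continuous. Write $Q=Q_v(dz)\,dv$. For almost every $v$,
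\begin{equation}\label{ode}
\del_z\big((c-z)Q_v\big)+a\lambda Q_v=a\lambda H .
\end{equation}
So $(c-z)Q_v$ is a function of bounded variation. Its one-sided limits at $c$ vanish because $Q_v$ is finite. Therefore $Q_v(\{c\})=H(\{c\})$, which is zero for almost every $v$. Solving \eqref{ode} on each side of $c$ gives
\begin{gather*}
\lambda(z)Q_v(z)=\int k_v(z',z)\,\lambda(z')\,H(dz'),\\
k_v(z',z)=\frac{a\lambda(z)}{|c-z|}\exp\Big(-a\int_{z'}^z\frac{\lambda(y)}{c-y}\,dy\Big)\mathbf 1_{\{z\text{ lies between }z'\text{ and }c\}} .
\end{gather*}
The integral in the exponent diverges at $c$, so $\int k_v(z',z)\,dz=1$ for $z'\neq c$. Thus $\lambda H$ is invariant for the Markov kernel $\av{k_v}$ on $[-z_0,z_0]$.

Using only velocities with $|c(v)|>3z_0/4$, we see that $\av{k_v}(z',z)$ has a positive lower bound for $|z|\le z_0/2$, $z\ne z'$. By Doeblin's theorem, there is exactly one invariant probability measure. This proves uniqueness. Conversely, this measure defines a solution of \eqref{ode} through the formula above. Integrating \eqref{ode} in $v$, and in $z$, gives the last two equations of \eqref{cell}.

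\step{Symmetry and constant rate.} By uniqueness, $W$ is invariant under the orthogonal maps that fix $G$. So $\av{vW}$ is parallel to $G$, and the third equation determines it. For $\alpha\in\{0,1\}$, (c) follows from (a) and (b). For $0<\alpha<1$, extend $V_t$ to a stationary process on $\R$. The pair
\[
\Big(V_t,\ \frac1\alpha\int_{-\infty}^te^{s-t}\,G\cdot V_s\,ds\Big)
\]
is a stationary Markov process, and its law solves \eqref{ode} with $\lambda\equiv1$. Since $V$ is reversible, (c) follows.
\end{proof}

\section{Uniform Bounds on the Density}\label{sec:bounds}

The estimate of this section uses neither the linearity of the pathway nor any bound on the signal. We therefore allow $m\in\R^{d'}$ and consider
\begin{equation}\label{gen}
\del_tp+\frac1\eps v\cdot\nabla_xp+\nabla_m\cdot(Fp)=\frac{\Lambda(t,x,m)}{\eps^2}\big(\av p-p\big).
\end{equation}
Here $F(t,x,v,m)$ and $\nabla_mF$ are continuous, $\Lambda$ is measurable, and
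\begin{equation}\label{genH}
\nabla_m\cdot F\ge-\frac1\theta,\qquad|\Lambda-1|\le\chi,\qquad 0<\chi<1 .
\end{equation}

\begin{thm}\label{thm:Lq}
Let $p\ge0$ be a bounded, compactly supported solution of \eqref{gen}--\eqref{genH} on $[0,T]$, which vanishes for $m$ outside a bounded set $I$. Let $U=\chi/\sqrt{\eps^2+\theta}$. Then, for $2\le q<\infty$,
\begin{equation}\label{Lq}
\|\bar p(t)\|_{L^q_{x,v}}\le|I|\,\|p^0\|_{L^q_{x,v}L^\infty_m}\exp\Big(\frac{2(q-1)}{(1-\chi)^2}\,U^2t\Big).
\end{equation}
Consider a family of such solutions with $p^0$ and $I$ fixed, $\eps\le1$, $\chi\le\chi_0<1$ and $U$ bounded. Then the densities $\rho$ are relatively compact in $L^q_{\rm loc}(\Omega)$ for every $q<\infty$.
\end{thm}

The proof rests on the following inequality. It is analogous to the conditions for $L^p$-dissipativity of operators with complex coefficients in \cite{CM,CD}.

\begin{lem}\label{lem:two}
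Let $q\ge2$ and $|\Lambda(m)-1|\le\chi$ with $0<\chi<1$. Put
\[
\gamma=\min\Big\{1,\frac{\chi^2}{(1-\chi)^2}\Big\},\qquad s=1+\gamma(q-1).
\]
For all non-negative $f,g\in L^s(dm)$,
\[
\mathcal B(f,g):=\int\Lambda\,(f-g)\big(\|f\|_s^{q-s}f^{s-1}-\|g\|_s^{q-s}g^{s-1}\big)\,dm\ge0 .
\]
If $q=2$, then $\mathcal B(f,g)\ge\frac12(1-\chi)\gamma\,\|f-g\|_s^2$.
\end{lem}

\begin{proof}
We may assume $f+g\not\equiv0$. For $0<t<1$, put $f_t=tf+(1-t)g$. Let $\E_t$ be the expectation for the probability measure $f_t^s\,dm/\|f_t\|_s^s$. The function $w=(f-g)/f_t$ is bounded on $\{f_t>0\}$. Differentiating $\|f_t\|_s^{q-s}\int\Lambda(f-g)f_t^{s-1}$ in $t$, we find
\[
\mathcal B(f,g)=\int_0^1\|f_t\|_s^q\,\Big\{(s-1)\E_t[\Lambda w^2]+(q-s)\,\E_t[w]\,\E_t[\Lambda w]\Big\}\,dt .
\]
Let $\bar w$ and $\sigma^2$ be the mean and variance of $w$ under $\E_t$. We have
\[
\E_t[\Lambda w]=\bar w\,\E_t[\Lambda]+\E_t[(\Lambda-1)(w-\bar w)].
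\]
So the expression in braces is at least
\[
(1-\chi)(q-1)(\bar w^2+\gamma\sigma^2)-(q-s)\chi\,\sigma|\bar w| .
\]
If $\gamma=1$, the last term vanishes. Otherwise $\chi=(1-\chi)\sqrt\gamma$, and the last term is at most half of the first in absolute value. In both cases the braces are at least $\frac12(1-\chi)(q-1)\gamma\,\E_t[w^2]\ge0$. If $q=2$, then $s\le2$, and
\[
\|f_t\|_s^2\,\E_t[w^2]\ge\|f_t\|_s^2\,\big(\E_t|w|^s\big)^{2/s}=\|f-g\|_s^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lq}]
Write $p'=p(t,x,v',m)$.

\step{Slow adaptation, $\theta\ge\eps^2$.} Take $s$ as in Lemma~\ref{lem:two}, and put $n(t,x,v)=\|p(t,x,v,\cdot)\|_{L^s}$. Multiply \eqref{gen} by $sp^{s-1}$ and integrate in $m$. This gives
\[
\Big(\del_t+\frac v\eps\cdot\nabla_x\Big)n^s\le\frac{s-1}\theta\,n^s+\frac s{\eps^2}\int\Lambda\,p^{s-1}(\av p-p)\,dm .
\]
Multiply by $n^{q-s}/s$, integrate in $(x,v)$, and symmetrize in $(v,v')$. We obtain
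\begin{equation}\label{mixed}
\frac1q\frac d{dt}\iint n^q+\frac1{2\eps^2}\iiint\mathcal B(p,p')\,dv\,dv'\,dx\le\frac{s-1}{s\theta}\iint n^q .
\end{equation}
Here $\mathcal B\ge0$ and $(s-1)/\theta\le2(q-1)U^2/(1-\chi)^2$. Also $\bar p\le|I|^{1-1/s}n$ and $n(0)\le|I|^{1/s}\|p^0\|_{L^\infty_m}$. Gronwall's lemma gives \eqref{Lq}.

\step{Fast adaptation, $\theta\le\eps^2$.} Let $X=\int p\,dm$ and $Y=\int p'\,dm$, and suppose $X\ge Y$. Then $\int\Lambda(p-p')\,dm\ge X-Y-2\chi X$. Since $0\le X^{q-1}-Y^{q-1}\le(q-1)X^{q-2}(X-Y)$,
\[
(X^{q-1}-Y^{q-1})\int\Lambda(p-p')\,dm\ge-(q-1)\chi^2X^q .
\]
The same symmetrization, applied to the equation for $\bar p$, yields
\begin{equation}\label{fast}
\frac1q\frac d{dt}\iint\bar p^{\,q}\le(q-1)\frac{\chi^2}{\eps^2}\iint\bar p^{\,q}.
\end{equation}
As $\chi^2/\eps^2\le2U^2$, this gives \eqref{Lq}.

\step{Compactness.} The marginal satisfies
\begin{equation}\label{marg}
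\eps\,\del_t\bar p+v\cdot\nabla_x\bar p=\frac{\rho-\bar p}\eps+\mathcal R,\qquad
\mathcal R=\frac1\eps\int(1-\Lambda)(p-\av p)\,dm,\qquad\av{\mathcal R}=0 .
\end{equation}
We claim that $\mathcal R$ is bounded in $L^2(\Omega\times\VV)$. For $\theta\le\eps^2$, this follows from $|\mathcal R|\le\sqrt2\,U(\bar p+\rho)$. For $\theta\ge\eps^2$, take $q=2$. Since $\gamma\ge\chi^2$, Lemma~\ref{lem:two} gives
\[
\mathcal R^2\le C\frac{\chi^2}{\eps^2}\int\|p-p'\|_s^2\,dv'\le\frac C{\eps^2}\int\mathcal B(p,p')\,dv',
\]
and the claim follows from \eqref{mixed}.

Multiplying \eqref{marg} by $\bar p/\eps$ and using $\av{\mathcal R}=0$, we see that $(\bar p-\rho)/\eps$ is bounded in $L^2$. Hence $(\eps\del_t+v\cdot\nabla_x)\bar p$ is bounded in $L^2$, and $\del_t\rho$ is bounded in $L^2_tH^{-1}_x$.

For every unit vector $(e_0,e)\in\R^{1+d}$, the set $\{v:|e_0+v\cdot e|\le\eta\}$ has measure at most $C\eta^{1/2}$. Under this condition, the averaging lemma of \cite{GLPS} states that
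\[
\|\av\Phi\|_{H^{1/4}(\R^{1+d})}\le C\big(\|\Phi\|_{L^2}+\|(\del_t+v\cdot\nabla_x)\Phi\|_{L^2}\big).
\]
Keep only the norm of $L^2_tH^{1/4}_x$ on the left. Rescaling time then replaces $\del_t$ by $\eps\del_t$ without changing the constant. After a cutoff in time, we conclude that $\rho$ is bounded in $L^2_{\rm loc}((0,T);H^{1/4})$. The Aubin--Lions lemma and \eqref{Lq} give the stated compactness.
\end{proof}

\section{Conclusion}\label{sec:concl}

For short memory, two numbers decide the type of the macroscopic equation. The sensitivity $K$ separates drift-diffusion from transport. The stiffness $\kappa$ separates a linear drift from a saturated one. With slow adaptation, saturation therefore begins at $\delta\sim\sqrt\theta$, and the saturated speed is of order $\chi/\sqrt\theta$. The remaining parameter $\alpha$ affects the shape of the limiter. Flux limitation is already present at the kinetic level: by Theorem~\ref{thm:Lq}, a bound on $U$ prevents concentration for any signal.

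Some questions remain open. For $\kappa_*=\infty$, we do not identify the drift on the critical set of the signal, where $\nabla M/|\nabla M|$ is undefined. For $K_*=\infty$, we treat neither the coupled system nor the diffusive correction in a moving frame computed formally in \cite{PSTY}. Our arguments give no rate of convergence.

\appendix

\section{Non-concentration for a moderate response}

In Case II, $U$ may be unbounded. We then use the Lipschitz continuity of the rate, and freeze it on short time intervals, in the spirit of \cite{FP}.

\begin{lem}\label{lem:KS}
Let $(p,S)$ solve \eqref{kin}--\eqref{sig} with $\omega=1$, $\eps\le1$, $\kappa\le1$ and $K\le A$. Suppose that $|\nabla S|+\eps|\del_tS|\le A$ on $[0,T_1]\times\R^d$, where $T_1\le T$. Then \eqref{Morrey} holds for $t\le T_1$, with a constant depending only on $A$, $T$ and the fixed data.
\end{lem}

\begin{proof}
The density $p$ is the law of a process $(X_t,V_t,m_t)$ with $\dot X=V/\eps$ and $\dot m=(M-m)/\theta$. Its velocity is redrawn at rate $\lambda_t/\eps^2$, where $\lambda_t=\Lambda(t,X_t,m_t)$. Let $\mathcal F_t$ be its filtration. Put $M_t=M(t,X_t)$ and $Y_t=M_t-m_t$. Then $|\dot M_t|\le C/\eps$ and
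\begin{equation}\label{Y}
Y_t=e^{-t/\theta}Y_0+M_t-\int_0^\infty e^{-\sigma}M_{(t-\theta\sigma)_+}\,d\sigma .
\end{equation}
The rate is a function of $Y_t$ with Lipschitz constant $C\chi/\delta=CKr^2/\theta$.

Suppose first that $\theta\le\eps^2$. Then $|Y_t|\le Ce^{-t/\theta}+C\theta/\eps$. So on the support of $p(t)$,
\[
|\Lambda-1|\le\chi(t):=\min\big\{1,\ C\eps+C\eps^2\theta^{-1}e^{-t/\theta}\big\}.
\]
Inequality \eqref{fast} holds with $\chi(t)$ in place of $\chi$, and $\chi(t)^2/\eps^2\le C+C\theta^{-1}e^{-t/\theta}$. This bounds $\rho$ in $L^\infty_tL^{2d}_x$ and gives \eqref{Morrey}.

From now on $\theta\ge\eps^2$, so the Lipschitz constant of the rate is bounded. All times lie in $[0,T_1]$.

\step{Moments.} By \eqref{Y}, the variation of $\lambda$ on $[s,t]$ is at most $C(1+(t-s)/\eps)$. The process
\[
X_t+\eps V_t/\lambda_t-\eps\int_0^tV\,d(1/\lambda)
\]
is a martingale. Its jumps have size $O(\eps)$ and occur at rate at most $2/\eps^2$. Use the Burkholder--Davis--Gundy inequality if $t-s\ge\eps^2$, and $|\dot X|\le1/\eps$ otherwise. For every $k\ge2$ we get
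\begin{equation}\label{BDG}
\E\big[|X_t-X_s|^k\,\big|\,\mathcal F_s\big]\le C_k(t-s)^{k/2}.
\end{equation}
By Kolmogorov's criterion, the $C^{1/4}$ seminorm of $X$ has uniformly bounded moments of every order.

The function $S(t)-e^{(t-s)(\Delta-1)}S(s)$ is $2A$-Lipschitz and has $L^1$ norm at most $t-s$. Its supremum is thus at most $C(t-s)^{1/(d+1)}$. So $S$ is bounded and H\"older continuous in time with this exponent. From \eqref{Y} we deduce
\begin{equation}\label{osc}
|\lambda_t-\lambda_s|\le C|e^{-t/\theta}-e^{-s/\theta}|+\Xi\,|t-s|^{1/(d+3)},
\end{equation}
where the random variable $\Xi$ has uniformly bounded moments of every order.

\step{Scales above $\eps$.} Let $\mu(R)=\sup_{t,x_0}\PP(X_t\in B_R(x_0))$. Let $L\ge2$ and $\eta=L^{-d-2}$. We claim that
\begin{equation}\label{rec}
\mu(R)\le C_0L^{-d+1/4}\mu(LR)+C_LR^d\qquad\text{for }\eps/\eta\le R\le\eta .
\end{equation}
Only constants written $C_L$ may depend on $L$.

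Fix $t$ and $x_0$. If $t\le2L^2R^2/\eta$, then \eqref{BDG} gives
\[
\PP(X_t\in B_R(x_0)\,|\,\mathcal F_0)\le C_L\big(1+|X_0-x_0|/R\big)^{-d-1}.
\]
Since $\rho^0$ is bounded, the probability is at most $C_LR^d$.

Otherwise put $s=t-L^2R^2$. Then $e^{-s/\theta}-e^{-t/\theta}\le(t-s)/s\le\eta$. Let $\mathcal A$ be the event that $|\lambda-\lambda_s|\le C_1\eta$ on $[s,t]$. For a suitable $C_1$, \eqref{osc} and Markov's inequality give $\PP(\mathcal A^c)\le C_LR^d$.

Condition on $\mathcal F_s$. Let $\varphi$ solve $\del_t\varphi+(D/\lambda_s)\Delta\varphi=0$ on $[s,t]$. As terminal value take a standard smooth cutoff, equal to one on $B_R(x_0)$ and supported in $B_{2R}(x_0)$. Then $\varphi\ge0$, $|\nabla^k\varphi|\le C_kR^{-k}$ and $\varphi(s,\cdot)\le CL^{-d}$. Along the process, consider
\[
\Phi=\varphi+\frac\eps\lambda V\cdot\nabla\varphi+\frac{\eps^2}{\lambda^2}(V\otimes V-D\,{\rm Id}):\nabla^2\varphi .
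\]
We have $|\Phi-\varphi|\le C\eta$. The drift of $\Phi$ equals
\[
D\Big(\frac1\lambda-\frac1{\lambda_s}\Big)\Delta\varphi+O\Big(\frac\eps{R^3}\Big)+O\Big(\frac\eps R\Big)|\dot\lambda| .
\]
Stop at time $t$, or earlier if $|\lambda-\lambda_s|$ exceeds $C_1\eta$. Up to this time, the integral of the drift is at most
\[
C\big(L^2\eta+L^2\eps/R+L^2R\big)\le CL^{-d}.
\]
Optional stopping gives $\PP(\mathcal A,\,X_t\in B_R(x_0)\,|\,\mathcal F_s)\le CL^{-d}$. Combining this with \eqref{BDG} for $k=4d^2$,
\[
\PP(\mathcal A,\,X_t\in B_R(x_0)\,|\,\mathcal F_s)\le C\min\Big\{L^{-d},\ \Big(1+\frac{|X_s-x_0|}{LR}\Big)^{-4d^2}\Big\}.
\]
Partition $\R^d$ into cubes of side $LR$. Each contains $X_s$ with probability at most $C\mu(LR)$. Since
\[
\sum_{i\in\mathbb Z^d}\min\big\{L^{-d},(1+|i|)^{-4d^2}\big\}\le CL^{-d+1/4},
\]
the claim \eqref{rec} follows.

Choose $L$ with $C_0L^{-1/4}\le1/2$, and put $\nu(R)=R^{1/2-d}\mu(R)$. Then $\nu(R)\le\frac12\nu(LR)+C$ in the range of \eqref{rec}, and $\nu(R)\le C$ for $R\ge\eta$. By iteration and the monotonicity of $\mu$, we obtain $\mu(R)\le CR^{d-1/2}$ for all $R\ge\eps$.

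\step{Scales below $\eps$.} The marginal satisfies
\[
\eps^2\del_t\bar p+\eps\,v\cdot\nabla_x\bar p+(1-\chi_0)\bar p\le2\rho .
\]
Use the variables $(t/\eps^2,x/\eps)$, and extend $\rho$ by zero to negative times. Duhamel's formula gives $\rho\le C+\pi*\rho$. Here $\pi$ is the image of the measure $2e^{-(1-\chi_0)s}\,ds\,dv$ on $(0,\infty)\times\VV$ under $(s,v)\mapsto(s,sv)$. Iterating once, $\rho\le C+\pi*\pi*\rho$.

The map $(s,v,s',v')\mapsto(s+s',sv+s'v')$ is a submersion where $v\ne v'$. So $\pi*\pi$ has an integrable density. Split this density into a bounded part with compact support and a part of mass at most $1/2$. We obtain
\[
\|\rho\|_\infty\le C+C\eps^{-d}\mu(\eps)+\tfrac12\|\rho\|_\infty .
\]
Hence $\|\rho\|_\infty\le C\eps^{-1/2}$, which gives \eqref{Morrey} for $R\le\eps$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bl} A. Blaustein, \emph{Derivation of the bacterial run-and-tumble kinetic model: quantitative and strong convergence results}, arXiv:2312.07121.

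\bibitem{CD} A. Carbonaro and O. Dragi\v cevi\'c, \emph{Convexity of power functions and bilinear embedding for divergence-form operators with complex coefficients}, J. Eur. Math. Soc. 22 (2020).

\bibitem{CMPS} F. Chalub, P. Markowich, B. Perthame and C. Schmeiser, \emph{Kinetic models for chemotaxis and their drift-diffusion limits}, Monatsh. Math. 142 (2004).

\bibitem{CM} A. Cialdea and V. Maz'ya, \emph{Criterion for the $L^p$-dissipativity of second order differential operators with complex coefficients}, J. Math. Pures Appl. 84 (2005).

\bibitem{CR} D. M. Cifarelli and E. Regazzini, \emph{Distribution functions of means of a Dirichlet process}, Ann. Statist. 18 (1990).

\bibitem{DS} Y. Dolak and C. Schmeiser, \emph{Kinetic models for chemotaxis: hydrodynamic limits and spatio-temporal mechanisms}, J. Math. Biol. 51 (2005).

\bibitem{EO} R. Erban and H. G. Othmer, \emph{From individual to collective behavior in bacterial chemotaxis}, SIAM J. Appl. Math. 65 (2004).

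\bibitem{FP} N. Fournier and J. Printems, \emph{Absolute continuity for some one-dimensional processes}, Bernoulli 16 (2010).

\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame and R. Sentis, \emph{Regularity of the moments of the solution of a transport equation}, J. Funct. Anal. 76 (1988).

\bibitem{GMS} M. Gu\'eneau, S. N. Majumdar and G. Schehr, \emph{Exact stationary state of a $d$-dimensional run-and-tumble particle in a harmonic potential}, arXiv:2602.08436.

\bibitem{Liao} J. Liao, \emph{Global solution for a kinetic chemotaxis model with internal dynamics and its fast adaptation limit}, arXiv:1507.01236.

\bibitem{LZE} J. Long, S. W. Zucker and T. Emonet, \emph{Feedback between motion and sensation provides nonlinear boost in run-and-tumble navigation}, arXiv:1605.02977.

\bibitem{PSTY} B. Perthame, W. Sun, M. Tang and S. Yasuda, \emph{Multiple asymptotics of kinetic equations with internal states}, arXiv:1907.11043.

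\bibitem{PTV} B. Perthame, M. Tang and N. Vauchelet, \emph{Derivation of the bacterial run-and-tumble kinetic equation from a model with biochemical pathway}, arXiv:1503.03979.

\bibitem{PVW} B. Perthame, N. Vauchelet and Z. Wang, \emph{The flux limited Keller--Segel system; properties and derivation from kinetic equations}, arXiv:1801.07062.

\bibitem{RS} M. Rousset and G. Samaey, \emph{Individual-based models for bacterial chemotaxis in the diffusion asymptotics}, arXiv:1111.5140.

\bibitem{Sar} J. Saragosti, V. Calvez, N. Bournaveas, A. Buguin, P. Silberzan and B. Perthame, \emph{Mathematical description of bacterial traveling pulses}, PLoS Comput. Biol. 6 (2010), e1000890.

\bibitem{ST} W. Sun and M. Tang, \emph{Macroscopic limits of pathway-based kinetic models for E. coli chemotaxis in large gradient environments}, arXiv:1605.01484.

\bibitem{Xue} C. Xue, \emph{Macroscopic equations for bacterial chemotaxis: integration of detailed biochemistry of cell signaling}, J. Math. Biol. 70 (2015).

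\bibitem{Ya} S. Yasuda, \emph{Effects of internal dynamics on chemotactic aggregation of bacteria}, arXiv:2101.08037.

\end{thebibliography}

\end{document}
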